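\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Failure and validity of the kinetic limit for topological
nearest-neighbor interactions}
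\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ particles in free flight, each of which at random times takes
the velocity of one of its $K$ nearest neighbors. Assuming a strong form of
propagation of chaos, Blanchet and Degond derived a nonlinear spatial diffusion
equation for this system. We study the limit on the torus, for independent
initial data, without that assumption. For every fixed $K$, including $K=1$,
the limit fails in general, in every dimension and for every choice of the
collision rate: motion invades a region at rest with finite speed, whereas the
equation predicts an infinite speed. On the other hand, we prove that the
equation is locally well-posed, and that it is the true limit when
$N^\theta\le K=o(N)$ with $\theta$ above an explicit exponent smaller than one.
In this regime chaos propagates for as long as the smooth solution exists. The
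proofs use a multiscale percolation argument and a weighted energy estimate.
\end{abstract}

\section{Introduction}

Observations of starling flocks indicate that a bird reacts to a fixed number
of its neighbors, whatever their distance~\cite{Ballerini}. Interactions of
this kind are called topological. They have been introduced into the
Cucker--Smale model~\cite{Haskovec}, for which mean-field limits are proved
in~\cite{BCR,BPR}. Blanchet and Degond~\cite{BD16,BD17} introduced them into
the ``choose the leader'' dynamics of~\cite{CDW}, in which a particle copies
the velocity of a randomly selected partner.

In~\cite{BD16} the partner is selected through a fixed function of its
proximity rank divided by the number $N$ of particles. The limit equation is
then non-local in space. This limit was made rigorous by Degond and
Pulvirenti~\cite{DP} for analytic kernels, and by Degond, Pulvirenti and
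Rossi~\cite{DPR} for Lipschitz kernels. In~\cite{BD17} the partner is the
nearest neighbor, or one of the $K$ nearest neighbors with $K$ fixed, and each
particle collides at a rate of order $N^{2/d}$. The main theorem
of~\cite{BD17} states that the one-particle distribution then converges to a
solution of
\begin{equation}\label{eq:kin}
\partial_t f+v\cdot\nabla_x f=Q[f],\qquad
Q[f]:=\frac1{\rho^{2/d}}\Big(\Delta_x f-\frac f\rho\,\Delta_x\rho\Big),
\end{equation}
where $\rho$ is the spatial density of $f$. That theorem is conditional. It
assumes that the whole $N$-particle distribution factorizes at all times, and
that the marginals converge with uniform regularity. The validity of the limit
is recorded as an open problem in~\cite{DPR}, and the well-posedness
of~\eqref{eq:kin} is left open in~\cite{BD17}.

In this paper we first show that the limit is false in general. For every fixed
$K$, we prove that moving particles invade a region at rest with a speed that
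is bounded independently of $N$ and of the collision rate. This is incompatible
with~\eqref{eq:kin}. We then show that~\eqref{eq:kin} is nevertheless the
correct limit when $K$ grows like a sufficiently large power of $N$, with
$K/N\to0$. Propagation of chaos is then part of the conclusion. To our
knowledge this is the first unconditional derivation of~\eqref{eq:kin}. It does
not follow from~\cite{DPR}, where the error grows exponentially with the
Lipschitz constant of the kernel, which would here be a power of $N$.

Several ingredients come from earlier work. Tracing a velocity backward in time
is the duality of the voter model~\cite{HL}. It produces a random walk on the
directed $K$-nearest-neighbor graph, which may percolate~\cite{BB}. That this
walk nevertheless gets trapped on a homogeneous Poisson process is a recent
theorem of Basdevant, Coupier, Gou\'er\'e and Th\'eret~\cite{BCGT}. We claim no
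novelty for this phenomenon, although we include a proof of the tail bound that
we need. The additional difficulty here is that the graph is deformed by the
velocities that it transmits. We handle it by a multiscale argument, a familiar
method for the spread of infections among moving particles~\cite{KS}. The
convergence proof combines an $L^2$ estimate for a mollified empirical measure,
in the spirit of Oelschl\"ager~\cite{Oel}, with Strang's use of high-order
approximate solutions~\cite{Strang}. For motionless independent points, the
convergence of $K$-nearest-neighbor averages to a diffusion operator is studied
in~\cite{THJ}.

Section~\ref{sec:models} states and discusses the results.
Section~\ref{sec:fixed} treats a fixed number of neighbors,
Section~\ref{sec:pde} the limit equation, and Section~\ref{sec:growing} a
growing number of neighbors. Section~\ref{sec:conclusion} lists what remains
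open.

\section{Models and main results}\label{sec:models}

\subsection{General framework}

We work on the torus $\TT^d=\RR^d/\mathbb Z^d$, $d\ge1$, so that the density
can be bounded away from zero. Distances are written $|x-y|$, balls are closed,
and $|B_1|$ is the volume of the unit ball of $\RR^d$. Let $K<N-1$, let
$(\alpha_1,\dots,\alpha_K)$ be a probability vector, and let $\lambda>0$. The
particles $(x_i,v_i)\in\TT^d\times\RR^d$, $1\le i\le N$, evolve as
in~\cite{BD17}:
\begin{itemize}
\item[-] between collisions, $\dot x_i=v_i$ and $\dot v_i=0$;
\item[-] at rate $\lambda$, independently of the others, particle $i$ draws a
rank $k$ with probability $\alpha_k$ and takes the velocity of its $k$-th
nearest neighbor. Ties are broken uniformly at random.
\end{itemize}
The initial states are independent with a common law. We denote by
$f_N^{(k)}(t)$ the law of $k$ particles at time $t$, and by
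$\mu^N_t=\frac1N\sum_i\delta_{(x_i(t),v_i(t))}$ the empirical measure.

\subsection{The kinetic equation}

Neither the particle system nor~\eqref{eq:kin} creates new velocities,
and~\eqref{eq:kin} contains no derivative in $v$. We may therefore treat
continuous and discrete velocities together. Fix a compactly supported
probability measure $\omega$ on $\RR^d$. Distribution functions are densities
with respect to $\dd x\,\omega({\rm d}v)$. We write
$\langle f\rangle=\int f\dd\omega$, so that $\rho=\langle f\rangle$.

\begin{definition}[Regular data]
A probability density $f^{\rm in}$ is \emph{regular} if it is smooth in $x$, if
$\langle f^{\rm in}\rangle>0$, and if for every multi-index $\beta$ and every
$p\in(1,2]$,
\begin{equation}\label{eq:H}
|\partial_x^\beta f^{\rm in}(x,v)|^p\le C_{\beta,p}\,f^{\rm in}(x,v)
\qquad\mbox{for all }(x,v).
\end{equation}
\end{definition}

Condition~\eqref{eq:H} holds if $f^{\rm in}$ is bounded between positive
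constants and has bounded $x$-derivatives. It also allows $f^{\rm in}$ to
vanish like the usual bump functions. We call a solution of~\eqref{eq:kin}
\emph{smooth} if $1/\rho$, $f$ and all the $x$-derivatives of $f$ are bounded
on compact time intervals.

\begin{proposition}[Well-posedness]\label{prop:wp}
For a regular datum, \eqref{eq:kin} has a unique maximal smooth solution $f$,
defined on an interval $[0,T_*)$ with $T_*>0$. It is non-negative. If
$f^{\rm in}(\cdot,v)\not\equiv0$, then $f(t,x,v)>0$ for all $x$ and all
$t\in(0,T_*)$.
\end{proposition}

\subsection{A fixed number of neighbors}

\begin{theorem}[Finite speed of propagation]\label{th:speed}
Let $d,K\ge1$ and $0<\rho_-\le\rho_+$. There are constants $c_*$ and $C$,
depending only on $d$, $K$ and $\rho_\pm$, with the following property. Suppose
that the initial law has a spatial density with values in $[\rho_-,\rho_+]$,
and that it is carried by $\{|v|\le V\one_A(x)\}$ for some $V>0$ and some
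non-empty closed set $A\subset\TT^d$. Then for all $N$, $(\alpha_k)$, $\lambda$
and $t\ge0$, with probability at least $1-CN^{-1/2}$, every particle with
$v_i(t)\ne0$ satisfies
\[
\dist(x_i(t),A)\le c_*Vt+2N^{-1/(2d)}.
\]
\end{theorem}

Let $w$ be a unit vector. Let $\chi(x)=\exp(-1/(1-16|x|^2))$ for $|x|<1/4$, and
$\chi(x)=0$ otherwise. The datum
\begin{equation}\label{eq:datum}
\omega=\tfrac12(\delta_0+\delta_w),\qquad
f^{\rm in}(x,w)=\chi(x),\qquad f^{\rm in}(x,0)=2-\chi(x)
\end{equation}
is regular and has spatial density $1$.

\begin{corollary}[Failure of the kinetic limit]\label{cor:fail}
Let $d,K\ge1$ and let $f$ be the solution with datum~\eqref{eq:datum}. There is
$t_0>0$ such that, for every $t\in(0,t_0)$, all weights $(\alpha_k)$ and all
rates $\lambda=\lambda(N)$, no subsequence of $f^{(1)}_N(t)$ converges weakly
to $f(t)$.
\end{corollary}

\subsection{A growing number of neighbors}

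We denote by $W_1$ the Wasserstein distance of order one, and we set
\[
\theta_d:=1-\frac{d}{d^2+11d+6},\qquad\mbox{so that }\theta_2=\theta_3=\frac{15}{16}.
\]

\begin{theorem}[Derivation of the kinetic equation]\label{th:limit}
Let $f^{\rm in}$ be regular, $T<T_*$ and $\theta\in(\theta_d,1)$. Suppose that
$K=K(N)$ satisfies $K\ge N^\theta$ and $K/N\to0$. Take $\alpha_k=1/K$ and
\begin{equation}\label{eq:lambda}
\lambda=2(d+2)\Big(\frac{|B_1|\,N}{K}\Big)^{2/d}.
\end{equation}
There are $c,C>0$, independent of $N$, such that with probability at least
$1-C(K/N)^c$,
\[
\sup_{t\le T}W_1\big(\mu_t^N,f(t)\big)\le C\,(K/N)^{2/d}.
\]
Consequently $f^{(k)}_N(t)\to f(t)^{\otimes k}$ weakly for all $k\ge1$ and
$t<T_*$.
\end{theorem}

\subsection{Discussion}

Both theorems apply to the datum~\eqref{eq:datum}, so the failure in
Corollary~\ref{cor:fail} is due to the number of neighbors. The corollary does
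not contradict the conditional statements of~\cite{BD17}. It shows that their
hypotheses cannot be removed, and that no other scaling of $\lambda$ restores
the conclusion. The obstruction comes from groups of $K+1$ particles that are
each other's nearest neighbors. Such a group ignores the rest of the system
until particles have physically moved, and more frequent collisions do not
shorten this delay.

The rate~\eqref{eq:lambda} agrees for large $K$ with that of~\cite{BD17}, up to
the factor $(d|B_1|)^{2/d}$. This factor is absent there because the sphere is
given unit measure in the polar coordinates.

\begin{remark}\label{rem:chaotic}
If the initial states are only required to be asymptotically independent, there
is an elementary obstruction for any datum with a spatial density. Fix $K$, and
split the particles at random into groups of between $K+1$ and $2K+1$ members.
Give all members of a group the same state, drawn independently for each group.
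Almost surely no two groups are at the same place at a collision time, so no
velocity ever changes. All marginals factorize in the limit, but the limit
equation is free transport. Theorem~\ref{th:speed} shows that an obstruction
persists for exactly independent data.
\end{remark}

\section{A fixed number of neighbors}\label{sec:fixed}

\subsection{Preliminaries}

In this section constants depend only on $d$, $K$ and $\rho_\pm$, and we may
assume that $N$ is large. We multiply lengths by $L=N^{1/d}$ and times by
$LV/\tau$, where $\tau\in(0,1)$ is a constant chosen in~\eqref{eq:tau} below.
All speeds are now at most $\tau$. The new collision rate plays no role in the
estimates.

We replace the initial positions by a Poisson process $\Omega$ on the torus of
side $L$, whose intensity is the rescaled density and so lies in
$[\rho_-,\rho_+]$. The original system is recovered by conditioning on
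$\#\Omega=N$, an event of probability at least $cN^{-1/2}$. It is therefore
enough to bound the probability of failure by $C/N$. We use the Mecke
formula~\cite[Chapter~4]{LP}: the expectation of a sum over $m$-tuples of
distinct points of $\Omega$ is obtained by adding $m$ points to $\Omega$ and
integrating them against the intensity.

Particles are named by their initial positions. We denote by $n_k(x)$ the
$k$-th nearest neighbor of $x$ at time $0$, and by $r_k(x)$ its distance from
$x$. We set $r_0(x)=0$, and $r_k(x)=\infty$ if there is no such neighbor. A
sequence of ranks $k_1,k_2,\ldots\le K$ defines the walk $x_0=x$,
$x_j=n_{k_j}(x_{j-1})$. Its \emph{reach} is
\[
R=\sup_{j\ge1}\big(|x_{j-1}-x|+r_{k_j}(x_{j-1})\big).
\]
The walk stays in $B(x,R)$, and the event $\{R\le r\}$ is determined by the
configuration in $B(x,r)$.

\begin{lemma}[Trapping, cf.~\cite{BCGT}]\label{lem:trap}
For any point $x$, any sequence of ranks and any $q>0$, the walk from $x$ in
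$\Omega\cup\{x\}$ satisfies $\PP(R>\ell)\le C_q\ell^{-q}$ for
$1\le\ell\le dL$.
\end{lemma}

\begin{proof}
Let $p(\ell)=\PP(R>\ell)$. By monotonicity it suffices to consider large
$\ell\le L/20$. Put $M=(\log\ell)^2$. Let $E$ be the event that, among balls
centered in $B(x,3\ell)$, those of radius $1$ contain at most $M$ points and
those of radius $M$ contain at least $K+1$ points. Poisson tail bounds give
$\PP(E^c)\le C_q\ell^{-q}$. Write $U_j=B(x_{j-1},r_{k_j}(x_{j-1}))$.

Suppose that $E$ holds and that $R>2\ell$. Steps that start in $B(x,3\ell)$
have length at most $M$. Hence, on its way to distance $2\ell-M$, the walk
visits at least $c\ell/M$ points whose distances from $x$ lie in
$[\ell+4,2\ell-M-2]$ and differ pairwise by at least $5$. It later leaves the
unit ball around each of these points. After loops are erased this takes at
most $M$ steps, so one of these steps has length at least $1/M$. We thus find
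$c\ell/M$ disjoint balls of radius $1/M$, lying in
$B(x,2\ell)\setminus B(x,\ell+1)$, each contained in some $U_j$.

Consider the spheres of radius $r_k(y)$, $0\le k\le K$, centered at the points
$y$ of the configuration in $B(x,3\ell)$. At most $CM^{d+1}$ of them come
within distance $1$ of a given small ball. The $3\eta$-neighborhood of each of
them meets that ball in a volume at most $C\eta$. Take $\eta=c'M^{-2d-1}$ with
$c'$ small. Then the set $G$ of points of the small balls at distance more than
$3\eta$ from all the spheres has volume at least $c\ell M^{-d-1}$.

Call \emph{trap} a set of $K+1$ points each of which has the others as its $K$
nearest neighbors. Two traps are equal or disjoint, and the walk never leaves a
trap. It therefore enters at most one. Now add to the configuration a set
$Z=\{z_0,\dots,z_K\}$ with $z_0\in G$ and $z_1,\dots,z_K\in B(z_0,\eta)$. This
set is a trap. Let $j$ be the first index with $z_0\in U_j$. The balls $U_i$
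with $i<j$ do not meet $Z$, so the first $j-1$ steps are unchanged. Seen from
$x_{j-1}$, the points of $Z$ take the ranks $k+1,\dots,k+K+1$ for some $k$ with
$0\le k<k_j$. These ranks include $k_j$. So the new walk enters $Z$, and its
reach exceeds $\ell$.

We apply the Mecke formula to the number of traps entered on the event
$\{R>\ell\}$. It gives
\[
p(\ell)\ge c\,\ell M^{-d-1}\eta^{dK}\,\PP(\{R>2\ell\}\cap E).
\]
Hence $p(2\ell)\le\ell^{-1/2}p(\ell)+C_q\ell^{-q}$ for large $\ell$, and
$\ell^qp(\ell)$ is bounded by iteration.
\end{proof}

Give each particle a Poisson clock on the whole time axis, each ring being
marked with an independent rank of law $(\alpha_k)$. The rings at positive
times drive the dynamics. The \emph{frozen lineage} of $(y,s)$ starts from
particle $y$ at time $s$ and runs backward in time. When the clock of its
current particle $z$ rings with mark $k$, it moves to $n_k(z)$. We denote its
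reach by $R(y,s)$. The marks that it meets are independent of $\Omega$, so
Lemma~\ref{lem:trap} applies to $R(y,s)$.

\subsection{Deformation of the neighbor graph}

We set $T_x=0$ for $x\in A$. For $x\notin A$, let $T_x>0$ be the first time at
which $n_1(x),\dots,n_K(x)$ fail to be the $K$ nearest neighbors of particle
$x$, in this order and without ties. Then
\begin{equation}\label{eq:star}
\begin{array}{c}
\mbox{if $y$ has a non-zero velocity at time $s\ge0$, there is a particle $z$}\\
\mbox{with $T_z\le s$ and $|z-y|\le R(y,s)$.}
\end{array}
\end{equation}
Indeed, suppose that every particle $z$ on the frozen lineage has $T_z>s$. This
lineage then traces the true origin of the velocity of $y$. At time $0$ it is
on a particle outside $A$, which is at rest.

Put $\beta=8d+8$, $b=2\beta+d+2$ and $a=b+3d$. Let $\ell_*$ be a large power of
$2$. A \emph{scale} is a power of $2$ in $[\ell_*,dL]$. A \emph{box of size
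$\ell$} is the product of a ball of radius $\ell$ and a time interval of length
$\ell$.

\begin{definition}[Bad points]
Let $\ell$ be a scale. A pair $(x,t)\in\Omega\times\RR$ is \emph{$\ell$-bad} if
one of the following holds:
\begin{itemize}
\item[(i)] $r_{K+1}(x)>\ell/8$, or $r_{k+1}(x)-r_k(x)<20\ell^{-a}$ for some
$1\le k\le K$;
\item[(ii)] for some particle $y\in B(x,\ell/2)$, the set of times
$s\in[t-2\ell,t]$ with $R(y,s)>\ell/2$ has measure larger than $\ell^{-a}$.
\end{itemize}
Its \emph{zone} is then $B(x,2\ell)\times[t-2\ell,t]$.
\end{definition}

Whether $(x,t)$ is $\ell$-bad depends only on the points and clocks in
$B(x,\ell)$.

\begin{lemma}\label{lem:bad}
If $\ell_*$ is large enough, a given box of size $\ell$ contains an $\ell$-bad
point with probability at most $\ell^{-b}$.
\end{lemma}

\begin{proof}
We use the Mecke formula. The first alternative in (i) contributes at most
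$C\ell^de^{-c\ell}$. Otherwise (i) requires two points within distance $\ell$
of $x$ whose distances from $x$ differ by less than $20\ell^{-a}$. This
contributes at most $C\ell^{3d-1-a}$. For (ii) we integrate over one time
interval of length $3\ell$, and use Markov's inequality and
Lemma~\ref{lem:trap}. This gives $C_q\ell^{d+1+a-q}$. For $q$ large the total
is at most $C\ell^{-b-1}$.
\end{proof}

We now choose
\begin{equation}\label{eq:tau}
\tau=\ell_*^{-a-1}.
\end{equation}
A continuous polygonal path in space-time is \emph{admissible} if time
decreases along it, and if each of its segments either has speed at most $1$ or
lies in a zone.

\begin{proposition}\label{prop:path}
If $T_x<\infty$, an admissible path joins $(x,T_x)$ to $A\times\{0\}$.
\end{proposition}

\begin{proof}
Let $x\notin A$ and $t=T_x$. Since $\Omega$ is finite, it suffices to join
$(x,t)$ by an admissible segment to some $(z,T_z)$ with $T_z<t$. Some particle
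has moved before time $t$, so the set $S=\{z:T_z<t\}$ is non-empty
by~\eqref{eq:star}. We are done unless
\begin{equation}\label{eq:cone}
t-T_z<|z-x|\qquad\mbox{for all }z\in S.
\end{equation}
Assume~\eqref{eq:cone}. Let $z_0$ be the point of $S$ closest to $x$, and let
$\ell_0$ be the smallest scale with $|z_0-x|\le2\ell_0$. If $(x,t)$ is
$\ell$-bad for some $\ell\ge\ell_0$, the segment to $(z_0,T_{z_0})$ lies in its
zone. We suppose that it is not, and derive a contradiction.

We bound the distance traveled before time $t$ by a particle $y$. Let
$\delta=|y-x|$. At each time $s<t$ at which $y$ moves, \eqref{eq:star}
and~\eqref{eq:cone} provide $z\in S$ with
\[
t-s<|z-x|\le\delta+R(y,s).
\]
If $|z-x|\le\ell_*$, then $\ell_0=\ell_*$ and $t-s<\ell_*$. Such times
contribute at most $\tau\ell_*=\ell_0^{-a}$. Otherwise $\ell<|z-x|\le2\ell$ for
a scale $\ell\ge\ell_0$, and $t-s<2\ell$. There are two cases.
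\begin{itemize}
\item[-] If $\ell\ge2\delta$, then $R(y,s)>\ell/2$. As (ii) fails, these times
contribute at most $\sum_{\ell\ge\ell_0}\ell^{-a}\le2\ell_0^{-a}$.
\item[-] If $\ell<2\delta$, then $\delta>\ell_0/2$ and $t-s<4\delta$. These
times contribute at most $4\tau\delta$.
\end{itemize}
So $y$ has traveled at most
$3\ell_0^{-a}+4\tau\delta\,\one_{\{\delta>\ell_0/2\}}$. The distance between
$x$ and a particle of $B(x,\ell_0/2)$ has therefore changed by at most
$6\ell_0^{-a}$, and all other particles are still farther than $\ell_0/4$ from
$x$. As (i) fails at scale $\ell_0$, the ordered list of the $K$ nearest
neighbors of $x$ at time $t$ is the initial one, without ties. This contradicts
$t=T_x$.
\end{proof}

\subsection{Speed of admissible paths}

\begin{proposition}\label{prop:multi}
If $\ell_*$ is large enough, the following holds with probability at least
$1-CL^{-d-1}$. The endpoints of any admissible path of duration $s$, with times
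in $[0,dL]$, are at spatial distance at most $2s+L^{1/2}$.
\end{proposition}

\begin{proof}
Let $L_0=\ell_*/2$ and $L_{k+1}=L_k^2$, as long as $L_{k+1}\le L^{1/2}$. Let
$\sigma_0=1$ and $\sigma_{k+1}=\sigma_k(1-26/L_k)$. For $\ell_*$ large,
$\sigma_k\ge1/2$ for all $k$. Call a box of size $L_k$ \emph{fast} if some
admissible path that starts in it, and uses only zones of scale at most $L_k$,
reaches spatial distance $L_k$ from its starting point in time less than
$\sigma_kL_k$. We may stop the path when it first reaches this distance. The
event therefore depends only on the points and clocks within distance $5L_k$ of
the spatial center of the box. Let $p_k$ be the supremum of its probability
over all boxes. There are no zones of scale at most $L_0$, so $p_0=0$.

Consider a fast box of size $L_{k+1}$, and a corresponding stopped path. The
path lies in a deterministic region covered by $CL_k^{d+1}$ boxes of size
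$L_k$. By Lemma~\ref{lem:bad}, a zone of scale in $(L_k,L_{k+1}]$ meets this
region with probability at most $CL_k^{d+1-b}$. Suppose that none does. Cut the
path at its first passages at distances $jL_k$ from its starting point, which
gives $L_k$ pieces. At least $27$ of them last less than $\sigma_kL_k$, since
otherwise the total duration would be at least
$(L_k-26)\sigma_kL_k=\sigma_{k+1}L_{k+1}$. Three of these pieces start at
mutual distances at least $13L_k$. They produce three fast boxes of size $L_k$
that depend on disjoint regions of space. By independence,
\[
p_{k+1}\le\big(CL_k^{d+1}p_k\big)^3+CL_k^{d+1-b}.
\]
Since $\beta>3d+3$ and $b>2\beta+d+1$, induction gives $p_k\le L_k^{-\beta}$
for $\ell_*$ large.

Take $k$ with $L^{1/4}<L_k\le L^{1/2}$. Cover the product of the torus and
$[0,dL]$ by at most $CL^{d+1}$ boxes of size $L_k$. Outside an event of
probability $CL^{d+1-\beta/4}=CL^{-d-1}$, none of them is fast, and none meets
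a zone of scale larger than $L_k$. An admissible path then needs time at least
$L_k/2$ for each successive displacement by $L_k$, which gives the result.
\end{proof}

\subsection{Failure of the limit}

\begin{proof}[Proof of Theorem~\ref{th:speed}]
Let $c_*=1+2/\tau$ and $s=LVt/\tau$. If $s>dL$, then $c_*Vt$ exceeds the
diameter of $\TT^d$ and there is nothing to prove. Otherwise we apply
Propositions~\ref{prop:path} and~\ref{prop:multi}. With probability at least
$1-CL^{-d-1}$, every $z$ with $T_z\le s$ satisfies
$\dist(z,A)\le2s+L^{1/2}$. By Lemma~\ref{lem:trap} and the Mecke formula, with
probability at least $1-CL^{-d-1}$ we also have $R(y,s)\le L^{1/2}$ for all
$y$. By~\eqref{eq:star}, a particle that moves at time $s$ then started within
distance $2s+2L^{1/2}$ of $A$. It has traveled at most $\tau s$. We conclude by
returning to the original units and conditioning on $\#\Omega=N$.
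\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fail}]
We apply Theorem~\ref{th:speed} with $A=B(0,1/4)$ and $V=1$, and we set
$t_0=\min(T_*,1/(8c_*))$. For $0<t<t_0$, every weak limit point of
$f_N^{(1)}(t)$ vanishes on the open set $\{|x|>3/8,\ v\ne0\}$. By
Proposition~\ref{prop:wp}, $f(t)$ gives positive mass to this set.
\end{proof}

\section{The limit equation}\label{sec:pde}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
Put $\varphi=\log\rho$, $g=f/\rho$ and $u=\langle vg\rangle$, and regard $g$ as
a function of $(t,x)$ with values in $L^2(\omega)$. Equation~\eqref{eq:kin}
becomes
\begin{equation}\label{eq:sys}
\partial_t\varphi+u\cdot\nabla\varphi=-\nabla\cdot u,\qquad
\partial_tg-e^{-2\varphi/d}\Delta g=G(\varphi,g),
\end{equation}
where
\[
G=2e^{-2\varphi/d}\nabla\varphi\cdot\nabla g-v\cdot\nabla g
+g\big(\nabla\cdot u-(v-u)\cdot\nabla\varphi\big).
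\]
This is a hyperbolic-parabolic system, which we solve by the classical
iteration~\cite{VH}. Fix an integer $s>d/2+2$, and write $\|\cdot\|_s$ for the
$H^s$ norm. Let $(\varphi,g)$ lie in a ball of $L^\infty(0,T;H^s)$ whose radius
exceeds the norm of the data. With these data, solve successively the linear
equations
\[
\partial_t\tilde g-e^{-2\varphi/d}\Delta\tilde g=G(\varphi,g),\qquad
\partial_t\tilde\varphi+u\cdot\nabla\tilde\varphi=-\nabla\cdot\langle v\tilde g\rangle .
\]
The term $G$ is of first order, hence bounded in $H^{s-1}$. The usual product
and commutator inequalities~\cite[Chapter~2]{Majda} give
\[
\frac{\rm d}{{\rm d}t}\|\tilde g\|_s^2+c\|\nabla\tilde g\|_s^2\le C(1+\|\tilde g\|_s^2),
\qquad
\frac{\rm d}{{\rm d}t}\|\tilde\varphi\|_s^2\le C\|\tilde\varphi\|_s^2+\frac c2\|\nabla\tilde g\|_s^2 .
\]
So the ball is preserved for small $T$. The difference of two outputs solves
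the same linear equations with additional sources. These are bounded, in
$H^{s-2}$ for the parabolic equation and in $H^{s-1}$ for the transport
equation, by a constant times the $H^{s-1}$ distance between the inputs. The
same estimates at order $s-1$ then show that the map is a contraction in
$L^\infty(0,T;H^{s-1})$ for small $T$. They also give uniqueness. At any higher
order the estimates are linear in the highest norm, with constants that depend
only on the $H^s$ norm. The solution is therefore smooth as long as it exists
in $H^s$.

The function $z=\langle g\rangle-1$ vanishes at $t=0$ and solves
\[
\partial_tz=e^{-2\varphi/d}(\Delta z+2\nabla\varphi\cdot\nabla z)
+z\,(\nabla\cdot u+u\cdot\nabla\varphi).
\]
Hence $z=0$, and $f=e^\varphi g$ solves~\eqref{eq:kin}. Once $\rho$ is known,
$f(\cdot,\cdot,v)$ is, for each $v$, the solution of the scalar linear equation
\begin{equation}\label{eq:scalar}
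\cP f=-\rho^{-1-2/d}(\Delta\rho)\,f,\qquad
\cP:=\partial_t+v\cdot\nabla-\rho^{-2/d}\Delta .
\end{equation}
This equation is uniformly parabolic with smooth coefficients. It gives bounds
on all $x$-derivatives uniformly in $v$. The statements on the sign of $f$
follow from the weak and strong maximum principles.
\end{proof}

\subsection{From the local to the non-local equation}

Let $h>0$ be small and $\lambda=2(d+2)|B_1|^{2/d}h^{-2}$. For a smooth positive
function $\rho$, define $R_\rho(x)$ by $\int_{B(x,R_\rho(x))}\rho=h^d$, and set
\[
\cL_h[\rho]\phi(x)=\lambda\Big(\frac{\rho(x)}{h^d}\int_{B(x,R_\rho(x))}\phi\;-\phi(x)\Big),
\qquad Q_h[f]=\cL_h[\langle f\rangle]f .
\]
Since $\cL_h[\rho]\rho=0$, we have $\langle Q_h[f]\rangle=0$. Write
$R_\rho=hr$. Then $r^d\int_{B_1}\rho(x+hrz)\dd z=1$. By the implicit function
theorem, $r$ is smooth in $(h,x)$, even in $h$, and equal to
$(|B_1|\rho)^{-1/d}$ at $h=0$. Moreover
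\[
\cL_h[\rho]\phi(x)=\lambda\,
\frac{\int_{B_1}\big(\rho(x)\phi(x+hrz)-\phi(x)\rho(x+hrz)\big)\dd z}
{\int_{B_1}\rho(x+hrz)\dd z}.
\]
The numerator is even in $h$ and vanishes at $h=0$. So $\cL_h[\rho]\phi$
extends to a smooth even function of $h$, which is also smooth in any parameter
on which $\rho$ depends smoothly. Its Taylor coefficients at $h=0$ are linear
differential operators applied to $\phi$, and each remainder is controlled by a
$C^k$ norm of $\phi$. The mean of $\phi$ over $B(x,R)$ is
$\phi+\frac{R^2}{2(d+2)}\Delta\phi+O(R^4)$, whence $Q_0=Q$.

\begin{lemma}[Higher order approximation]\label{lem:approx}
Let $T<T_*$ and $m\ge1$. There are functions $f_0=f,f_1,\dots,f_m$ on $[0,T]$,
with $f_k|_{t=0}=0$ for $k\ge1$, such that $f^h=\sum_{k=0}^mh^{2k}f_k$
satisfies
\[
(\partial_t+v\cdot\nabla)f^h=Q_h[f^h]+O(h^{2m+2})
\]
uniformly in $(t,x,v)$. Moreover, for all $k$, all $\beta$ and all $p\in(1,2]$,
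\begin{equation}\label{eq:flat}
|\partial_x^\beta f_k|^p\le C_{\beta,p}\,f .
\end{equation}
\end{lemma}

\begin{proof}
Matching the coefficients of $h^{2k}$ gives
$(\partial_t+v\cdot\nabla)f_k=Q'[f]f_k+S_k$. Here $S_k$ is a linear combination
of $x$-derivatives of $f_0,\dots,f_{k-1}$, with smooth coefficients independent
of $v$, and $\langle S_k\rangle=0$. Write $f_k=\rho(g_k+g\varphi_k)$. Then
$(\varphi_k,g_k)$ must solve the linearization of~\eqref{eq:sys}, with source
$S_k/\rho$ in the second equation. The estimates of the previous proof give a
smooth solution of this linear system on all of $[0,T]$, and the equation for
$z$ gives $\langle g_k\rangle=0$.

Once the densities $\langle f_k\rangle$ are known, $\cP f_k$ is a linear
combination, with smooth coefficients, of $f_k$ and of $x$-derivatives of the
$f_j$ with $j<k$. Fix $v$. Let $W$ be the vector of all
$\partial_x^\beta f_k$ with $|\beta|\le n_k$, where $n_m$ is arbitrary and the
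differences $n_{k-1}-n_k$ are large enough. Then
$|\cP W|\le C(|W|+|\nabla W|)$, with $C$ independent of $v$. For $\delta>0$,
the function $Z=(\delta+|W|^2)^{p/2}$ satisfies
\[
\cP Z\le p(\delta+|W|^2)^{\frac p2-1}
\big(|W|\,|\cP W|-(p-1)\rho^{-2/d}|\nabla W|^2\big)\le CZ .
\]
At $t=0$ we have $Z\le Cf+\delta^{p/2}$ by~\eqref{eq:H}, and $\cP f\ge-Cf$
by~\eqref{eq:scalar}. The maximum principle gives
$Z\le e^{C't}(Cf+\delta^{p/2})$. We conclude by letting $\delta\to0$.
\end{proof}

\section{A growing number of neighbors}\label{sec:growing}

\subsection{Preliminaries}

Constants may now depend on $f^{\rm in}$, $\omega$, $T$ and $\theta$, and $N$
is large. We set
\[
h=(K/N)^{1/d},\qquad \eps=h^{d+4+\eta},\qquad \ell=h^3\sqrt\eps .
\]
We have $N\ge h^{-d/(1-\theta)}$ and $d/(1-\theta)>2+6d+(d+4)(d+1)$. So we can
fix $\eta\in(0,1)$ such that $Nh^{2+6d}\eps^{d+1}\ge1$. Partition the support
of $\omega$ into $n\le C\ell^{-d}$ Borel cells $a$ of diameter at most $\ell$,
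and pick $v_a\in a$. Our choices give
\begin{equation}\label{eq:param}
\frac{\lambda n}{K}\le\frac{\lambda n}{N\ell^d}\le C\eps .
\end{equation}

\subsubsection*{The reference solution}

Take $f^h$ from Lemma~\ref{lem:approx} with $2m+2\ge d+5$. Put
$\varpi_a=\omega(a)+1/n$, so that $\sum_a\varpi_a=2$, and define
\[
\bar F_a=\int_af^h\dd\omega+\eps\varpi_a,\qquad
\bar\rho=\sum_a\bar F_a,\qquad \bar g=\frac{\bar F}{\bar\rho},\qquad
\bar Q=\cL_h[\bar\rho]\bar F .
\]
The function $\bar\rho$ is bounded below and has bounded $x$-derivatives. Hence
$\bar R=R_{\bar\rho}$ is comparable to $h$, and
$|\nabla\bar R|+|\nabla^2\bar R|\le Ch$. We write $\bar B_x=B(x,\bar R(x))$.

By~\eqref{eq:flat} with $p$ close to $1$, we have
$|\partial^\beta f_k|\le C\eps^{1/p-1}(f+\eps)\le Ch^{-1/2}(f+\eps)$.
Therefore
\begin{equation}\label{eq:lower}
\bar F_a\ge\frac12\Big(\int_af\dd\omega+\eps\varpi_a\Big)\ge\frac\eps{2n},
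\qquad |\nabla\bar F_a|\le Ch^{-1/2}\bar F_a .
\end{equation}
In particular $\bar F_a(x)$ and $\bar F_a(y)$ are comparable when
$|x-y|\le Ch$. For vectors $u=(u_a)$ and vector-valued functions we use the
time-dependent norms
\[
|u|_x^2=\sum_a\frac{u_a^2}{\bar F_a(x)},\qquad \|u\|^2=\int|u(x)|_x^2\dd x .
\]
We omit the subscript $x$ when only points at distance $O(h)$ are involved. We
have $\sum_a|u_a|\le C|u|$. The map $u\mapsto u-\bar g(x)\sum_au_a$ is an
orthogonal projection for $|\cdot|_x$. By~\eqref{eq:flat} with $p=2$,
$|\nabla^j\bar F_a|\le C(\varpi_a\bar F_a)^{1/2}$ for $j\le2$. With Taylor's
formula for $\bar Q$, this gives
\begin{equation}\label{eq:bounds}
|\nabla^j\bar F|+|\nabla^j\bar g|+|\bar Q|\le C\qquad(0\le j\le2).
\end{equation}

Define the residual
$\cR_a=(\partial_t+v_a\cdot\nabla)\bar F_a-\bar Q_a$. The error in
Lemma~\ref{lem:approx} contributes $O(\eps\varpi_a)$ to it. So do the additions
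of $\eps\varpi_a$ to $\bar F_a$ and of $2\eps$ to $\bar\rho$, by the smooth
dependence of $\cL_h$ on parameters. Replacing $v$ by $v_a$ contributes
$O(\ell h^{-1/2}\bar F_a)$. Hence
\begin{equation}\label{eq:res}
|\cR_a|\le C\bar F_a,\qquad \|\cR\|^2\le C\eps .
\end{equation}

\subsubsection*{The mollified empirical measure}

Let $a_i(t)$ be the cell that contains $v_i(t)$. Define the auxiliary positions
$y_i(t)=x_i(0)+\int_0^tv_{a_i(s)}\dd s$, which satisfy $|y_i-x_i|\le T\ell$.
Let $\psi\le C\ell^{-d}$ be a smooth probability density supported in
$B(0,\ell)$, and set
\[
F_a(t,x)=\frac1N\sum_{i:\,a_i(t)=a}\psi(x-y_i(t)),\qquad e=F-\bar F,\qquad
\varrho=\sum_ae_a,\qquad \cE=\|e\|^2 .
\]
Between collisions, $(\partial_t+v_a\cdot\nabla)F_a=0$. Let $\gamma_{i,a}$ be
the probability that the partner of particle $i$ has its velocity in $a$, given
the true configuration. The mean rate of change of $F$ due to collisions is
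\[
D(x)=\lambda\Big(\frac1N\sum_i\psi(x-y_i)\gamma_i-F(x)\Big).
\]

\subsection{Linearization of the collision term}

The rank is a discontinuous function of the positions. The next lemma shows
that $D$ can be linearized in spite of this. Define
\[
I(x)=h^{-d}\int_{\bar B_x}\big(e(y)-\bar g(x)\varrho(y)\big)\dd y,\qquad
\cA e=\lambda\,(\bar\rho I-e+\bar g\varrho).
\]

\begin{lemma}\label{lem:lin}
If $\cE\le h^{d+4}$, then $D=\bar Q+\cA e+\cN$ with
$\|\cN\|^2\le C(\cE+\eps)$.
\end{lemma}

\begin{proof}
Let $s(x)=h^{-d}\int_{B(x,2\bar R(x))}|e|+\ell/h$. By the Cauchy--Schwarz and
Young inequalities,
\[
|I|\le Cs\le Ch^2,\qquad \|s\|_{L^2}^2\le C(\cE+\eps).
\]
Fix $x$, and a particle $i$ with $\psi(x-y_i)\ne0$. Let $R_i$ be the distance
from $x_i$ to its $K$-th neighbor, and let $\ell'=3(T+1)\ell$. Counting
particles gives
\begin{equation}\label{eq:sandwich}
\int_{B(x,R_i-\ell')}F_a-\frac{\one_{\{a_i=a\}}}N\le h^d\gamma_{i,a}
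\le\int_{B(x,R_i+\ell')}F_a .
\end{equation}
By~\eqref{eq:param} and~\eqref{eq:lower}, both $1/K$ and the norm of the vector
$(\one_{\{a_i=a\}}/K)_a$ are at most $C\ell/h$. We sum~\eqref{eq:sandwich} over
$a$. The function $r\mapsto\int_{B(x,r)}\bar\rho$ equals $h^d$ at $\bar R(x)$,
and its derivative is at least $ch^{d-1}$ on $[\bar R(x)/2,2\bar R(x)]$. The
contribution of $\varrho$ on these balls is at most $Ch^ds(x)$. Hence
\begin{equation}\label{eq:radius}
|R_i-\bar R(x)|\le Ch\,s(x)\le Ch^3 .
\end{equation}
So the spheres centered at $x$ with radii $\bar R(x)$ and $R_i\pm\ell'$ lie in
a deterministic shell
$\Sigma_x=\{y:\big||y-x|-\bar R(x)\big|\le Ch^3\}$.

Using~\eqref{eq:sandwich} again, with $|F|\le C+|e|$, we get
\[
\Big|\gamma_i-h^{-d}\int_{B(x,R_i)}F\Big|
\le C\Big(h^{-d}\int_{\Sigma_x}|e|+\frac\ell h\Big).
\]
We apply the projection $u\mapsto u-\bar g(x)\sum_au_a$, write $F=\bar F+e$,
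and replace $B(x,R_i)$ by $\bar B_x$. For the term in $e$, this replacement
costs at most $Ch^{-d}\int_{\Sigma_x}|e|$. The function
$y\mapsto\bar F(y)-\bar g(x)\bar\rho(y)$ vanishes at $x$, so its means over
spheres of radius $O(h)$ around $x$ are $O(h^2)$ by~\eqref{eq:bounds}.
By~\eqref{eq:radius}, the term in $\bar F$ therefore costs at most $Ch^2s(x)$.
We obtain
\[
\Big|\gamma_i-\bar g(x)-\frac{\bar Q(x)}{\lambda\bar\rho(x)}-I(x)\Big|\le C\zeta(x),
\qquad \zeta(x):=h^{-d}\int_{\Sigma_x}|e|+h^2s(x)+\frac\ell h .
\]
We have $\zeta\le Ch^2$. We multiply by $\lambda\psi(x-y_i)/N$ and sum over
$i$. Since $\frac1N\sum_i\psi(x-y_i)=\bar\rho+\varrho$, this gives
\[
|\cN|\le|\varrho|\,\big|\bar Q/\bar\rho+\lambda I\big|+C\lambda(\bar\rho+|\varrho|)\zeta
\le C\big(|\varrho|+\lambda\zeta\big).
\]

It remains to bound $\zeta$ in $L^2$. The shell $\Sigma_x$ has volume
$O(h^{d+2})$. So does the set $\{x:y\in\Sigma_x\}$, because
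$|x-y|-\bar R(x)$ increases at rate at least $1/2$ along each ray issued from
$y$. By Schur's test, the first term of $\zeta$ has $L^2$ norm at most
$Ch^2\|e\|$. As $\ell/h=h^2\sqrt\eps$, we get
$\lambda^2\|\zeta\|^2_{L^2}\le C(\cE+\eps)$.
\end{proof}

\subsection{Stability estimate}

The operator $\cA$ is of size $h^{-2}$, but its contribution to the growth of
$\cE$ is bounded uniformly in $h$.

\begin{lemma}\label{lem:stab}
We have
\[
\sum_a\int\Big(2\frac{e_a}{\bar F_a}(\cA e)_a-\frac{e_a^2}{\bar F_a^2}\bar Q_a\Big)\dd x\le C\cE .
\]
\end{lemma}

\begin{proof}
Write $e_a/\bar F_a=\vartheta_a+\varrho/\bar\rho$. Then
$\sum_a\int\bar F_a\vartheta_a^2\le\cE$. Since
$\sum_a(\cA e)_a=\sum_a\bar Q_a=0$, the left-hand side equals
\begin{equation}\label{eq:lhs}
\sum_a\int\Big(2\vartheta_a(\cA e)_a-\vartheta_a^2\bar Q_a
-2\vartheta_a\bar Q_a\frac\varrho{\bar\rho}\Big)\dd x .
\end{equation}
The last term is $O(\cE)$ by~\eqref{eq:bounds}. Let
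$k(x,y)=h^{-d}\bar\rho(x)\one_{\bar B_x}(y)$. Then
$\cA e=\cA'e+\cA''e$, where
\begin{align*}
(\cA'e)_a(x)&=\lambda\Big(\int k(x,y)\bar F_a(y)\vartheta_a(y)\dd y-\bar F_a(x)\vartheta_a(x)\Big),\\
(\cA''e)_a(x)&=\lambda\int k(x,y)\big(\bar g_a(y)-\bar g_a(x)\big)\varrho(y)\dd y .
\end{align*}
By the definition of $\bar Q$,
\begin{equation}\label{eq:row}
\int k(x,y)\bar F_a(y)\dd y=\bar F_a(x)+\bar Q_a(x)/\lambda .
\end{equation}
The set $\{x:y\in\bar B_x\}$ is star-shaped about $y$. Its radius in the
direction $\nu$ is $\bar R(y)(1+\nu\cdot\nabla\bar R(y))+O(h^3)$. We integrate
in polar coordinates, where the terms that are odd in $\nu$ cancel. Since
$|B_1|\bar\rho\bar R^d=h^d(1+O(h^2))$, we find
\begin{equation}\label{eq:col}
\int k(x,y)\dd x=1+O(h^2),\qquad \int k(x,y)(x-y)\dd x=O(h^2).
\end{equation}

Introduce the dissipation
\[
\cD=\lambda\sum_a\iint k(x,y)\bar F_a(y)\big(\vartheta_a(x)-\vartheta_a(y)\big)^2\dd x\dd y .
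\]
Expanding the square and using~\eqref{eq:row} and~\eqref{eq:col}, we get
\[
2\sum_a\int\vartheta_a(\cA'e)_a=-\cD+\sum_a\int\vartheta_a^2\bar Q_a+O(\cE).
\]
The middle term cancels the second term of~\eqref{eq:lhs}. In
$2\sum_a\int\vartheta_a(\cA''e)_a$ we split $\vartheta_a(x)$ into
$\vartheta_a(x)-\vartheta_a(y)$ and $\vartheta_a(y)$. By~\eqref{eq:bounds}, the
first part contributes at most
\[
\cD+\lambda\iint k(x,y)\,|\bar g(y)-\bar g(x)|_y^2\,\varrho(y)^2\dd x\dd y\le\cD+C\cE .
\]
By~\eqref{eq:bounds} and~\eqref{eq:col},
$\big|\int k(x,y)(\bar g(y)-\bar g(x))\dd x\big|_y\le Ch^2$. So the second part
contributes $O(\cE)$. Adding these estimates proves the lemma.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
The process $(x_i,v_i,y_i)_i$ is piecewise deterministic with bounded jump
rates. By Dynkin's formula, $\cE$ is the sum of a martingale and the time
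integral of
\begin{equation}\label{eq:drift}
\sum_a\int\Big(2\frac{e_a}{\bar F_a}(D_a-\bar Q_a-\cR_a)
-\frac{e_a^2}{\bar F_a^2}(\bar Q_a+\cR_a)\Big)\dd x+\cJ .
\end{equation}
Here $\cJ$ collects the squares of the jumps. A jump of particle $i$ from a
cell $a$ to a cell $a'\neq a$ contributes
$N^{-2}\int\psi(x-y_i)^2(1/\bar F_a+1/\bar F_{a'})\dd x$. Therefore
\[
\cJ\le\frac{C\lambda}{N\ell^d}\sum_a\int\frac{2F_a+D_a/\lambda}{\bar F_a}\dd x .
\]
Suppose that $\cE\le h^{d+4}$. By Lemma~\ref{lem:lin} and the bound
$\|\cA e\|\le C\lambda\|e\|$, we can write
$2F+D/\lambda=2\bar F+\bar Q/\lambda+u$ with $\|u\|^2\le C(\cE+\eps)$.
By~\eqref{eq:lower} and~\eqref{eq:row}, we have
$|\bar Q_a|/\lambda\le C\bar F_a$ and
$\sum_a\int|u_a|/\bar F_a\le Cn\eps^{-1/2}\|u\|$. With~\eqref{eq:param} this
gives
\[
\cJ\le\frac{C\lambda n}{N\ell^d}\big(1+\sqrt{\cE/\eps}\big)\le C(\cE+\eps).
\]
By Lemmas~\ref{lem:lin} and~\ref{lem:stab} and by~\eqref{eq:res}, the whole
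of~\eqref{eq:drift} is then at most $C(\cE+\eps)$.

At time $0$ we have $\EE F_a=\psi*\bar F_a-\eps\varpi_a$. So
$\|\EE F-\bar F\|^2\le C\eps$ by~\eqref{eq:lower}. By independence, the
variance of $F_a(0,x)$ is at most $C\bar F_a(0,x)/(N\ell^d)$. Hence
$\EE\,\cE(0)\le C\eps$.

Let $t_N$ be the infimum of the times $t\le T$ at which $\cE(t)>h^{d+4}$, with
$t_N=\infty$ if there are none. Gronwall's lemma gives
$\EE\,\cE(T\wedge t_N)\le C\eps$. By right continuity and Markov's inequality,
\[
\PP\Big(\sup_{t\le T}\cE(t)>h^{d+4}\Big)\le C\eps\,h^{-d-4}=Ch^\eta .
\]

Outside this event, $\sum_a\int|F_a-\bar F_a|\le Ch^2$ on $[0,T]$. Let $\phi$
be a $1$-Lipschitz function on the compact phase space that vanishes at some
point. Then
\[
\int\phi\dd\mu_t^N=\sum_a\int\phi(x,v_a)F_a\dd x+O(\ell)
=\iint\phi f\dd x\dd\omega+O(h^2),
\]
uniformly in $\phi$ and in $t\le T$. By Kantorovich duality this is the
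required bound on $W_1$. The particles are exchangeable, so the convergence of
$\mu_t^N$ to a deterministic limit implies the convergence of all marginals to
its tensor powers~\cite[Proposition~2.2]{Sznitman}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Equation~\eqref{eq:kin} does not in general describe particles that interact
with a fixed number of neighbors, whatever the dimension and the collision
rate. It does describe particles that interact with a vanishing fraction of the
population, provided that the number of neighbors is a large enough power of
$N$.

Several questions remain open. Our counterexample with independent particles is
smooth in $x$, but it needs a region where all velocities are equal. For fixed
$K$ we have not identified the true limit. For data with a density in $v$ we
have only the correlated counterexample of Remark~\ref{rem:chaotic}. Nothing is
proved here when $K\to\infty$ with $K\le N^{\theta_d}$. The exponent $\theta_d$
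reflects the cost of the mollification, and we do not expect it to be optimal.
Finally, we do not know whether $T_*$ can be finite.

\begin{thebibliography}{99}

\bibitem{BB} P.~Balister and B.~Bollob\'as, Percolation in the $k$-nearest
neighbor graph, Quaderni di Matematica 28 (2013), 83--100.

\bibitem{Ballerini} M.~Ballerini et al., Interaction ruling animal collective
behavior depends on topological rather than metric distance: evidence from a
field study, Proc. Natl. Acad. Sci. USA 105 (2008), 1232--1237.

\bibitem{BCGT} A.-L.~Basdevant, D.~Coupier, J.-B.~Gou\'er\'e and M.~Th\'eret,
The $K$-th nearest neighbor random walk on a Poisson point process gets
trapped, arXiv:2606.11271.

\bibitem{BCR} D.~Benedetto, E.~Caglioti and S.~Rossi, Mean-field limit for
particle systems with topological interactions, arXiv:2110.08099.

\bibitem{BPR} D.~Benedetto, T.~Paul and S.~Rossi, Propagation of chaos and
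hydrodynamic description for topological models, arXiv:2308.00998.

\bibitem{BD16} A.~Blanchet and P.~Degond, Topological interactions in a
Boltzmann-type framework, J. Stat. Phys. 163 (2016), 41--60.

\bibitem{BD17} A.~Blanchet and P.~Degond, Kinetic models for topological
nearest-neighbor interactions, J. Stat. Phys. 169 (2017), 929--950;
arXiv:1703.05131.

\bibitem{CDW} E.~Carlen, P.~Degond and B.~Wennberg, Kinetic limits for
pair-interaction driven master equations and biological swarm models, Math.
Models Methods Appl. Sci. 23 (2013), 1339--1376.

\bibitem{DP} P.~Degond and M.~Pulvirenti, Propagation of chaos for topological
interactions, Ann. Appl. Probab. 29 (2019), 2594--2612.

\bibitem{DPR} P.~Degond, M.~Pulvirenti and S.~Rossi, Propagation of chaos for
topological interactions by a coupling technique, arXiv:2212.08884.

\bibitem{Haskovec} J.~Haskovec, Flocking dynamics and mean-field limit in the
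Cucker--Smale-type model with topological interactions, Physica D 261 (2013),
42--51.

\bibitem{HL} R.~Holley and T.~Liggett, Ergodic theorems for weakly interacting
infinite systems and the voter model, Ann. Probab. 3 (1975), 643--663.

\bibitem{KS} H.~Kesten and V.~Sidoravicius, The spread of a rumor or infection
in a moving population, Ann. Probab. 33 (2005), 2402--2462.

\bibitem{LP} G.~Last and M.~Penrose, Lectures on the Poisson Process, Cambridge
University Press, 2017.

\bibitem{Majda} A.~Majda, Compressible Fluid Flow and Systems of Conservation
Laws in Several Space Variables, Springer, 1984.

\bibitem{Oel} K.~Oelschl\"ager, A law of large numbers for moderately
interacting diffusion processes, Z. Wahrsch. Verw. Gebiete 69 (1985), 279--322.

\bibitem{Strang} G.~Strang, Accurate partial difference methods II: non-linear
problems, Numer. Math. 6 (1964), 37--46.

\bibitem{Sznitman} A.-S.~Sznitman, Topics in propagation of chaos, Lecture
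Notes in Math. 1464, Springer, 1991, 165--251.

\bibitem{THJ} D.~Ting, L.~Huang and M.~Jordan, An analysis of the convergence
of graph Laplacians, arXiv:1101.5435.

\bibitem{VH} A.~I.~Vol'pert and S.~I.~Hudjaev, On the Cauchy problem for
composite systems of nonlinear differential equations, Math. USSR Sb. 16
(1972), 517--544.

\end{thebibliography}
\end{document}
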